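# Dynamic (2+ε)-Approximate Matching by Halving a Palette

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wajc (STOC 2020) showed that a (2+ε)-approximate matching in a fully dynamic graph can be maintained against an adaptive adversary in poly(log n, 1/ε) worst-case update time, with high probability. We give a short, self-contained proof with a deterministic algorithm. The algorithm stores a list of disjoint matchings. When the list holds too many edges, it keeps a balanced half of the matchings and greedily reinserts the other edges. The analysis uses one potential function and the Cauchy–Schwarz inequality.

## 1. The result

A simple graph on n fixed vertices starts empty and undergoes edge insertions and deletions. Let G_t be the graph after t updates, and let μ(G) be the size of a maximum matching of G.

**Theorem 1.** For every ε ∈ (0, 1/2), there is a deterministic algorithm that holds, after every update t, a matching P of G_t with (2+ε)|P| ≥ μ(G_t). Its worst-case update time is

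$$O(\varepsilon^{-3}\ell^5+\varepsilon^{-5}\ell^3),\qquad \ell=\log(n/\varepsilon).$$

A deterministic guarantee holds for every update sequence, including one chosen by an adversary who sees the algorithm's entire state. Theorem 1 therefore implies Wajc's main theorem [1, Theorem 1.1], which gives a Las Vegas algorithm with this approximation ratio and poly(log n, 1/ε) update time with high probability.

We work on a word RAM. The matching P is stored explicitly. As in [1], it may be replaced, by switching a pointer, with a matching prepared in the background.

### Previous results and proofs

A (2+ε)-approximation in polylogarithmic time was known before [1] in two settings: deterministically with amortized time [2], and with worst-case time against an oblivious adversary [3, 4].

Wajc's proof starts from the intricate worst-case fractional matching algorithm of Bhattacharya, Henzinger and Nanongkai [5], and a structural property of its output proved in [3]. It then uses dynamic edge colouring, concentration for negatively associated variables, a lemma on kernels proved through Vizing's theorem, and a static (1+ε)-approximate matching algorithm for general graphs.

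Bhattacharya and Kiss [6] made the rounding deterministic, with amortized time O_ε(log⁴ n). Bhattacharya, Kiss, Sidford and Wajc [7] gave a very simple rounding algorithm for bipartite graphs, and reduced the amortized time for general graphs to O_ε(log n). Both papers need a separate dynamic fractional matching algorithm.

The best deterministic worst-case bound I know of is O_ε(log⁷ n), due to Kiss [8]. His proof adapts [6] to batches of updates, applies a deamortization framework, and combines the resulting matchings using the algorithm of Gupta and Peng [9].

### What is new

The main contribution is the proof. It needs no dynamic fractional matching algorithm, no probability, no Vizing's theorem and no augmenting paths. Its only black box is a balanced search tree.

The proof also lowers the exponent of the logarithm in [8] from 7 to 5, and it extends to hypergraphs (Section 4). It does not address the other results of [1], such as the constant amortized time bound or the rounding of arbitrary fractional matchings.

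### Ideas taken from elsewhere

- Khanna, Konrad and Dark [10] survive a bounded number of deletions in a stream by storing many disjoint greedy matchings under an edge budget, and extending one at the end. This is our starting point. Chuzhoy, Khanna and Song [11] also use lightly damaged colour classes, in a multilevel structure for maximal matching.
- The degree-sum test comes from edge-degree-constrained subgraphs [12]. The binary search for a free colour is from [13].
- Halving degrees while doubling weights is used in [6, 7]. We split whole matchings instead of single edges, using the folklore greedy rule for balancing vectors.
- Reusing a slightly outdated matching is from [9]. Background rebuilding at geometric scales is classical [14].

### Parameters

Throughout the paper:

- q is the least power of two with q ≥ 40/ε;
- K is the least power of two with K ≥ max(2n, 2q²);
- L = 2 log₂ K and B = 4Lq³.

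## 2. Sketches

A *sketch* of a graph G is a list of k pairwise edge-disjoint matchings M_1, …, M_k of G, called *colours*. Here k is a power of two, and colours may be empty. Write H for the union of the colours, and put

$$y(v)=\frac{\deg_H(v)}{k},\qquad a=\frac{|H|}{k}.$$

Thus the *load* y(v) is the fraction of colours covering v, and a is the average size of a colour.

**Lemma 2 (balanced split).** If k ≥ 2, the colours can be split into two groups of k/2 so that each group, viewed as a sketch, has a load vector y′ with ‖y′ − y‖₂² ≤ 2a/k.

*Proof.* Let χ_c be the indicator vector of the vertices covered by M_c. Start with z = 0. For i = 1, …, k/2, choose w_i = ±(χ_{2i−1} − χ_{2i}) so that ⟨z, w_i⟩ ≤ 0, and add w_i to z. Each step increases ‖z‖₂² by at most ‖w_i‖₂² ≤ 2|M_{2i−1}| + 2|M_{2i}|. So at the end, ‖z‖₂² ≤ 2|H| = 2ak.

Group the colours by the sign with which they appear in z. The two groups have degree vectors (deg_H ± z)/2, and hence load vectors y ± z/k. ∎

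We use four operations on sketches.

- **Offer(uv)**, for an edge uv ∈ G∖H. If y(u) + y(v) < 1, some colour covers neither u nor v; add uv to such a colour. Otherwise *reject* uv, leaving the sketch unchanged.
- **Update.** When an edge is inserted into G, offer it. When an edge is deleted from G, remove it from its colour, if it has one.
- **Halve.** Split the colours as in Lemma 2 and keep a group with at least half of the edges, so that k becomes k/2. Then offer each edge of the other group.
- **Finish.** Separately extend each colour, greedily, to a maximal matching of H. Return the largest of these k matchings.

A *run up to time t* starts with K empty colours and processes updates 1, …, t in order. It may call Halve at arbitrary moments. It ends with k = q² and a call to Finish.

Since K ≥ 2q², a run halves at least once. Since K ≥ 2n, no edge is rejected before the first halving, so H = G until then. For a given run, define:

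- A, the largest value of a just before a halving;
- D, the sum of 1/k over all deletions processed after the first halving, where k is the number of colours when the deletion is processed.

**Lemma 3.** If a run up to time t has D ≤ A/q, then the matching M it returns satisfies 2|M| ≥ (1 − 11/q) μ(G_t).

*Proof.* Write μ = μ(G_t). Neither Offer nor Halve decreases a, and a deletion decreases it by at most 1/k. Also, |M| is at least the final value of a. Hence μ ≥ |M| ≥ A − D ≥ A/2, which gives

$$A\le 2\mu,\qquad D\le 2\mu/q.$$

Fix a maximum matching N of the final graph G_t. At any moment of the run, with G, H and y denoting their current values, set

$$\Phi=\sum_{uv\in N\cap(G\setminus H)}\max\{0,\;1-y(u)-y(v)\}.$$

Until the first halving, Φ = 0. Afterwards it changes as follows.

*An insertion does not increase Φ.* Loads do not decrease. The new edge either enters H or is rejected, and a rejected edge contributes zero.

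*A deletion increases Φ by at most 2/k.* No new term appears. Two loads drop by at most 1/k each, and each vertex lies in at most one edge of N.

*A halving from k colours increases Φ by at most μ√(8/k).* Let y′ be the load vector of the kept group. The subsequent offers only raise loads. Every edge that ends up leaving H was rejected, so it contributes zero. By Cauchy–Schwarz and Lemma 2, the terms already present grow in total by at most

$$\sum_{v\in V(N)}|y'(v)-y(v)|\le\sqrt{2\mu}\,\sqrt{2A/k}\le\mu\sqrt{8/k}.$$

There is one halving from each of k = 2q², 4q², …, K. So at the end of the run,

$$\Phi\le 2D+\frac{\sqrt8\,\mu}{q}\sum_{i\ge1}2^{-i/2}\le\frac{4\mu}{q}+\frac{7\mu}{q}=\frac{11\mu}{q}.$$

Let ŷ(v) be the fraction of the k maximal matchings built by Finish that cover v. Then ŷ ≥ y and Σ_v ŷ(v) ≤ 2|M|. By maximality, ŷ(u) + ŷ(v) ≥ 1 for every uv ∈ H. For uv ∈ N∖H, the sum ŷ(u) + ŷ(v) falls short of 1 by at most that edge's term in Φ. Summing over N,

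$$\mu\le\sum_{uv\in N}\bigl(\hat y(u)+\hat y(v)\bigr)+\Phi\le 2|M|+\frac{11\mu}{q}.\qquad∎$$

## 3. The dynamic algorithm

A large sketch tolerates many deletions, while a small sketch is cheap to process. We therefore keep sketches at geometrically decreasing scales, and regularly rebuild each from the one above it.

### Jobs

There are levels j = 0, …, L. For each positive multiple t of 2^j there is a *job* (j, t), whose work is spread over the window of updates t, …, t + 2^j − 1. Each level thus runs one job at a time, and job (0, t) is completed within update t. A job returns either a sketch of G_t or the symbol ⊥.

The *parent* of (j, t) is the latest job of level min(j+1, L) whose window ended before update t. If there is none, the parent is a dummy job with time 0 that returns K empty colours. Windows on the parent's level have length at most 2^{j+1}. So in both cases the parent's time t′ satisfies

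$$0<t-t'<4\cdot2^j.\tag{1}$$

> **Job (j, t)**
>
> 1. If the parent returned ⊥, return ⊥.
> 2. Copy the parent's sketch, and apply updates t′+1, …, t to the copy.
> 3. While j = 0 or |H| > B·2^j:
>    - if k > q², call Halve;
>    - otherwise call Finish, *publish* the resulting matching, and return ⊥.
> 4. Return the sketch.

### The output

The output matching P is initially empty. To *publish* M, a job copies the edges of M one at a time into a new dictionary, skipping those absent from the current graph. When the copy is complete, it replaces P if it is larger than P.

On each update, we first record the update. If it is a deletion, we remove the edge from P and from the at most L+1 copies under construction. We then advance the current job on every level.

Hence P is always a matching of the current graph. Moreover, if job (j, t) has published M by the end of update T, then at that point

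$$|P|\ge|M|-(T-t).\tag{2}$$

Indeed, the completed copy lacks only edges deleted since time t. At completion, P becomes at least as large as the copy. After that, |P| drops by at most one per update.

### Approximation ratio

Fix a time T ≥ 1. Job (0, T) returns ⊥. The dummy job returns a sketch. By induction, so does every job of level L, since |H| ≤ n² ≤ B·2^L means that it never enters the loop.

Following parents from (0, T), we therefore reach a job (j, t) that returned ⊥ although its parent returned a sketch. This may be (0, T) itself. This job published a matching M by the end of update T. Write μ = μ(G_t).

**M is large.** All proper ancestors of (j, t) returned sketches. Their operations, followed by those of (j, t), form a run up to time t. This run involves at most one job from each level below L, and jobs of level L never halve.

Consider a deletion processed after the first halving, with k colours present. It is processed in step 2 of a job of some level i < L. The most recent halving took place in a job of level at least i+1. Just before that halving there were 2k colours and more than B·2^{i+1} edges. Hence A > B·2^i/k, that is,

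$$\frac1k<\frac{A}{B\,2^i}.$$

By (1), the job of level i processes fewer than 4·2^i deletions, so it contributes at most 4A/B to D. Summing over levels gives D ≤ 4LA/B ≤ A/q. Lemma 3 now yields 2|M| ≥ (1 − 11/q)μ.

**M is recent.** If j = 0, then T = t. If j ≥ 1, summing (1) over levels 0, …, j−1 gives T − t < 4·2^j. In this case Finish was called with k = q² and |H| > B·2^j, so

$$\mu\ge|M|>B\,2^j/q^2\ge 4q\,2^j.$$

In both cases T − t ≤ μ/q.

**Conclusion.** By (2), at time T we have 2|P| ≥ (1 − 13/q)μ. One update changes the maximum matching size by at most one, so

$$\mu(G_T)\le\Bigl(1+\frac1q\Bigr)\mu\le\frac{2(q+1)}{q-13}\,|P|=\Bigl(2+\frac{28}{q-13}\Bigr)|P|\le(2+\varepsilon)|P|.$$

The last step uses q ≥ 40/ε and ε < 1/2.

### Update time

All dictionaries, including one for the current graph, are balanced search trees. They have K^{O(1)} keys, so each operation takes O(L) worst-case time.

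A sketch stores the colour of each edge of H. For each vertex v and dyadic interval I of colours, let d_I(v) be the number of colours in I that cover v. The sketch also stores the nonzero counters d_I(v). Adding or removing an edge changes O(L) counters and takes O(L²) time.

- **Offer** takes O(L²) time. It accepts uv exactly when d_I(u) + d_I(v) < |I| for the full palette I. If this inequality holds for an interval of length at least two, it holds for one of its halves. Descending in this way, we reach a single colour that covers neither endpoint.
- **Halve** takes O((|H|+1)L²) time. Sort the edges by colour and run the procedure of Lemma 2, keeping z in a dictionary and skipping pairs of empty colours. Each inner product involves only the endpoints of edges in its pair. Rename the kept colour of pair i as i, rebuild the counters, and make the offers.
- **Finish** and publishing take O((|H|+1)q²L) time, using q² greedy scans of H.

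A sketch returned at level h has at most B·2^h edges, and Halve never enlarges H. Together with (1), this shows that |H| = O(B·2^j) throughout a job of level j. The job halves at most L times, so its total work is

$$O\bigl(B\,2^j\,(L^3+q^2L)\bigr).$$

It therefore finishes on time if it receives O(B(L³ + q²L)) steps in each of its 2^j updates. We pause jobs only between dictionary operations, and treat testing and copying one published edge as a single operation. Over all L+1 levels, the worst-case time per update is

$$O\bigl(LB(L^3+q^2L)\bigr)=O(q^3L^5+q^5L^3).$$

Only the last O(2^L) updates and the last O(1) results on each level are ever needed. Memory can therefore be reused, and times stored modulo a sufficiently large power of two, so the update sequence may be arbitrarily long.

Since q = O(1/ε) and L = O(log(n/ε)), this proves Theorem 1. ∎

## 4. Hypergraphs

The proof uses the fact that edges have two endpoints only in its constants.

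**Corollary 4.** Let r ≥ 2 and ε ∈ (0, 1/2). In a fully dynamic, initially empty hypergraph on n vertices whose edges have between 1 and r vertices, an (r+ε)-approximate maximum matching can be maintained deterministically in poly(r, log n, 1/ε) worst-case update time.

*Proof.* Take q and K to be the least powers of two with q ≥ 10r²/ε and K ≥ max(rn^r, 2q²), and define L and B as before. There are at most n^r edges. So again nothing is rejected before the first halving, and level L never enters the loop.

Replace each sum over two endpoints by the sum over the vertices of the edge. The bound in Lemma 2 becomes ra/k. In Lemma 3, a deletion increases Φ by at most r/k, and a halving increases it by at most √(rμ)·√(rA/k). Both are r/2 times the earlier bounds, so Φ ≤ 6rμ/q. Since now Σ_v ŷ(v) ≤ r|M|, we get r|M| ≥ (1 − 6r/q)μ.

The proofs that D ≤ A/q and T − t ≤ μ/q are unchanged. Thus r|P| ≥ (1 − 7r/q)μ, and the approximation ratio is at most

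$$\frac{r(q+1)}{q-7r}=r+\frac{7r^2+r}{q-7r}\le r+\varepsilon.$$

Finally, L = O(r log n + log(r/ε)), and handling an edge costs an extra factor poly(r). ∎

For comparison, Assadi and Solomon [15] maintain a maximal matching in hypergraphs, using randomization and amortization against an oblivious adversary.
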